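\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\Ch}{\mathcal C}
\newcommand{\goto}[1]{\xrightarrow{#1}}
\newcommand{\dto}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\rec}[2]{\mathbf{fix}\langle #1{:}\,#2\rangle}
\newcommand{\Div}{\mathit{div}}
\newcommand{\Inf}{\mathit{inf}}
\newcommand{\Fail}{\mathit{fail}}
\newcommand{\init}{\mathit{init}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\reward}{\mathrm{reward}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\must}{\mathrm{must}}
\newcommand{\Sub}[1]{\textup{(Sub$_{#1}$)}}
\newcommand{\Del}{\textup{(Del)}}
\newcommand{\tick}{\checkmark}

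\title{Reward Testing under Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek characterised the reward testing preorder on closed CCS processes by divergences,
infinite traces and failures. This paper extends the characterisation to open expressions, tested
in arbitrary contexts, including recursive ones. When fresh names are available, the resulting
preorder is determined by the closed instances of the expressions and one further observation, the
\emph{delayed call}. If unguarded recursion counts as divergence, the closed instances suffice.
The same holds for finite-penalty reward testing and must testing. This answers van Glabbeek's
questions on congruence for recursion and proves his conjecture on lean congruence for the rooted
preorders.
\end{abstract}

\section*{Introduction}

A refinement supports modular reasoning only if it survives being placed in a larger system. In a
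process algebra that system is usually recursive, and the part to be refined is often the body of
an equation. So one needs to know when an expression with free variables may replace another.

Reward testing \cite{vG19} strengthens the testing theory of De Nicola \& Hennessy \cite{DH84} by
letting tests hand out rewards and penalties. The main theorem of \cite{vG19} characterises the
resulting preorder on closed processes. The usual way to lift it to open expressions is to compare
all closed instances. As noted in \cite{vG19}, this fails for two reasons. The first is unguarded
recursion. The expressions
\[ X+\tau.\mathbf 0 \qquad\text{and}\qquad X+\tau.\mathbf 0+\tau.X \]
have equivalent closed instances, yet as the body of an equation for $X$ only the second diverges.
This difference disappears in CCS$_\bot$, the variant of CCS in which unguarded recursion is
declared divergent. The second reason is an example of Roscoe \cite{Ros05} and Levy \cite{Levy08},
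in which two expressions use up all available actions.

Three problems are left open in \cite[Sections 13 and 14]{vG19}. Is reward testing a precongruence
for recursion on CCS$_\bot$ when substitutions may use fresh actions? Are must testing and
finite-penalty reward testing precongruences for recursion on CCS$_\bot$? And are these preorders
lean precongruences on CCS itself?

Here I show that the two obstacles above are the only ones. Theorem~\ref{thm:main} characterises
all three preorders on open expressions, in both calculi, allowing infinite choice and infinite
recursive specifications. For CCS$_\bot$ and for closed expressions it gives positive answers to
the three questions. For open expressions of CCS, where only a counterexample was known, it
identifies the coarsest precongruence for the whole language.

\section{Testing preorders on processes}

Let $\Ch$ be a nonempty set of \emph{names}, $\A$ the set of names $c$ and co-names $\bar c$, and
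$Act=\A\cup\{\tau\}$. The expressions of CCS \cite{Mil90} are
\[ \alpha.E \qquad \textstyle\sum_{i\in I}E_i \qquad E|F \qquad E\backslash L \qquad E[f] \qquad
   X \qquad \rec XS. \]
Here $\alpha\in Act$, $I$ is any set, $L\subseteq\Ch$, $f:\Ch\to\Ch$ (extended to $Act$ as usual),
and $S$ is a \emph{recursive specification}: a set of equations $Y=S_Y$, one of them for $X$.
The supply of variables is unlimited. \emph{Processes} $G,G',\dots$ are closed expressions.
Transitions are derived by the following rules and the mirror image of the third.
\[ \alpha.E\goto\alpha E \qquad
 \frac{E_j\goto\alpha E'}{\sum_i E_i\goto\alpha E'} \qquad
 \frac{E\goto\alpha E'}{E|F\goto\alpha E'|F} \qquad
 \frac{E\goto a E'\quad F\goto{\bar a}F'}{E|F\goto\tau E'|F'} \]
\[ \frac{E\goto\alpha E'}{E\backslash L\goto\alpha E'\backslash L}\ (\alpha,\bar\alpha\notin L)
 \qquad \frac{E\goto\alpha E'}{E[f]\goto{f(\alpha)}E'[f]} \qquad
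 \frac{\rec{S_X}S\goto\alpha E'}{\rec XS\goto\alpha E'} \]
The expression $\rec{S_X}S$ is $S_X$ with $\rec YS$ substituted for each $Y$ defined in $S$.
I write $G\dto\sigma G'$ for a finite path whose visible actions form $\sigma\in\A^*$, omitting
$\sigma$ if it is the empty sequence $\epsilon$, and $\init(G)\subseteq Act$ for the set of labels
of transitions of $G$. Further, $\mathbf 0$ is the empty sum, $\Omega=\rec X{X=\tau.X}$, and
$\sigma.G$ is $G$ prefixed by the actions of $\sigma$.

Let $\downarrow$ be the least predicate that holds for every $\alpha.G$, holds for a sum, parallel
composition, restriction or relabelling when it holds for all arguments, and holds for $\rec XS$
when it holds for $\rec{S_X}S$. The calculi CCS and CCS$_\bot$ differ only in the first two items
below.

\begin{definition}
Let $G$ be a process.
\begin{itemize}
\item $G$ \emph{diverges}, $G{\Uparrow}$, if it has an infinite path of $\tau$-transitions or,
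 in CCS$_\bot$, if $G\Longrightarrow G'$ for some $G'$ without $G'{\downarrow}$.
\item $G$ is \emph{stable} if $\tau\notin\init(G)$ and, in CCS$_\bot$, also
 $G{\downarrow}$.\footnote{In \cite{vG19} stability is defined for CCS. The extra clause is
 needed in CCS$_\bot$: without it $\rec X{X=X}\sqsubseteq^\tau_\must a.\mathbf 0$ would hold but
 not be preserved by composition with $\bar a.\mathbf 0$.}
\item $\Div(G)$ is the set of $\sigma$ with $G\dto\sigma G'{\Uparrow}$, and $\Inf(G)$ is the set
 of infinite traces of $G$.
\item $\Fail(G)$ is the set of $\langle\sigma,B\rangle$, $B\subseteq\A$, such that
 $G\dto\sigma G'$ for a stable $G'$ with $\init(G')\cap B=\emptyset$.
\item $\Fail_d(G)$ adds to $\Fail(G)$ all $\langle\sigma,B\rangle$ with $\sigma\in\Div(G)$, and
 $\Inf_d(G)$ adds to $\Inf(G)$ all infinite sequences with infinitely many prefixes in $\Div(G)$.
\item $\Div_\bot(G)$, $\Inf_\bot(G)$ and $\Fail_\bot(G)$ add to $\Div(G)$, $\Inf(G)$ and
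 $\Fail(G)$ all finite sequences, infinite sequences and pairs whose trace has a prefix in
 $\Div(G)$.
\end{itemize}
\end{definition}

A \emph{reward test} is a process whose actions carry real rewards. One has
$G\sqsubseteq_\reward G'$ if, for every such test, each total reward obtainable in parallel with
$G'$ is at least some total reward obtainable in parallel with $G$. Allowing only finitely many
penalties per path of the test gives $\sqsubseteq_\fp$. Allowing none gives the must preorder
$\sqsubseteq_\must$. Below, $x$ ranges over $\{\reward,\fp,\must\}$. I use these preorders only
through the following result.

\begin{theorem}[{\cite[Theorems 1--3 and 7, Section 14]{vG19}}]\label{thm:closed}
In both calculi, $G\sqsubseteq_x G'$ iff every $x$-observation of $G'$ is one of $G$. The
$x$-observations are the elements of the following three sets, each compared with its counterpart:
\[ \reward:\ \Div,\ \Inf,\ \Fail_d \qquad\quad \fp:\ \Div,\ \Inf_d,\ \Fail_d \qquad\quad
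   \must:\ \Div_\bot,\ \Inf_\bot,\ \Fail_\bot. \]
\end{theorem}

In particular ${\sqsubseteq_\reward}\subseteq{\sqsubseteq_\fp}\subseteq{\sqsubseteq_\must}$.
The \emph{rooted} preorder $G\sqsubseteq^\tau_x G'$ requires in addition that $G'$ is stable if
$G$ is. It is a precongruence for prefixing, choice, parallel composition, restriction and
relabelling \cite[Theorem 11]{vG19}. The argument given there for binary choice covers arbitrary
sums in both calculi. Indeed, $\Div$ and $\Inf$ of a sum are unions, and a sum is stable iff all
summands are. A pair $\langle\sigma,B\rangle$ is an observation of a sum iff it is one of all
summands and $\sigma=\epsilon$, or it is one of some summand, which must be unstable if
$\sigma=\epsilon$.

\section{Characterising reward testing of open expressions}

A \emph{context} $C$ is an expression with holes. Filling the holes with $E$ gives $C[E]$; here
recursions in $C$ may capture free variables of $E$.

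\begin{definition}
$E\sqsubseteq^c_x F$ iff $C[E]\sqsubseteq_x C[F]$ for all contexts $C$ that make both sides closed.
\end{definition}

A name $c$ is \emph{fresh} for an expression or specification if neither $c$ nor $\bar c$ occurs
in a prefix, $c$ is in no restriction set, and $f^{-1}(c)=\{c\}$ for every relabelling $f$ in it.
If $\Ch$ is infinite, expressions that mention finitely many names have infinitely many fresh ones.
Any expression acquires them when $\Ch$ is enlarged, with relabellings extended by the identity.

I write $E\rho$ for the result of applying a closed substitution $\rho$ to $E$. Let $\omega$ be
an extra action that is never restricted, relabelled or synchronised.

\begin{definition}
Let $\rho^X$ be like $\rho$, except that $\rho^X(X)=\rho(X)+\omega.\mathbf 0$. Then $E$ has a
\emph{delayed call} of $X$ under $\rho$, written $E\rhd_\rho X$, if
$E\rho^X\goto\tau\Longrightarrow\goto\omega G$ for some $G$.
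\end{definition}

So $E\rhd_\rho X$ says that $E\rho$ can make at least one internal move and then start a new copy
of $X$. Consider two conditions on a pair $E,F$.
\begin{description}
\item[\Sub x] $E\rho\sqsubseteq^\tau_x F\rho$ for all closed substitutions $\rho$.
\item[\Del] For all closed $\rho$ and all $X$ with $\tau\in\init(\rho(X))$: if $F\rhd_\rho X$,
 then $E\rhd_\rho X$ or $E\rho{\Uparrow}$.
\end{description}
By Theorem~\ref{thm:closed}, \Sub\reward\ says that for all $\rho$
\[ \Div(E\rho)\supseteq\Div(F\rho),\qquad \Inf(E\rho)\supseteq\Inf(F\rho),\qquad
   \Fail_d(E\rho)\supseteq\Fail_d(F\rho), \]
and that $F\rho$ is stable if $E\rho$ is.

\begin{theorem}\label{thm:main}
Let infinitely many names be fresh for both $E$ and $F$.
\begin{enumerate}
\item[(a)] In CCS, $E\sqsubseteq^c_x F$ iff \Sub x and \Del\ hold.
\item[(b)] In CCS$_\bot$, $E\sqsubseteq^c_x F$ iff \Sub x holds.
\end{enumerate}
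No fresh names are needed if $E$ and $F$ are closed, nor in (b) if $x\neq\reward$.
\end{theorem}

The contexts in this theorem may use all names. The proof occupies
Sections~\ref{sec:runs}--\ref{sec:proof}.

\begin{example}
Let $E=X+\tau.\mathbf 0$ and $F=E+\tau.X$. They satisfy \Sub x, since $F\rho$ and $E\rho$ are
unstable and have the same observations. They violate \Del\ for $\rho(X)=\tau.\mathbf 0$.
Now add the summand $X|X$ to both. Whenever $\rho(X)$ has a $\tau$-transition, this summand has a
delayed call of $X$. So $E+(X|X)\sqsubseteq^c_x F+(X|X)$ in CCS. For $\rho(X)=\mathbf 0$ only the
right-hand side has a delayed call. Hence the premise $\tau\in\init(\rho(X))$ cannot be dropped.
\end{example}

\begin{example}[\cite{Ros05,Levy08}]\label{ex:RL}
Let $\mathit{FA}$ have every divergence and every infinite trace except $a^\infty$. Then
$E=\mathit{FA}+\tau.X$ and $F=\mathit{FA}+a.X$ satisfy \Sub\reward, and also \Del, as $E\rho$
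always diverges. But $a^\infty$ is a trace of $\rec X{X=F}$ and not of $\rec X{X=E}$. So for
$x=\reward$ some assumption on fresh names is necessary in both calculi.
\end{example}

\section{Terms and runs}\label{sec:runs}

A \emph{term} is a possibly infinite tree built from prefixing, choice, parallel composition,
restriction and relabelling, with variables as leaves. An expression becomes a term by repeatedly
replacing each $\rec XS$ by a sum with the single summand $\rec{S_X}S$. The rule for recursion then
becomes an instance of the rule for choice. Conversely, giving each node its own equation turns a
term into an expression, at the cost of one unary sum per node. Such sums affect neither
transitions nor $\downarrow$, so I pass freely between expressions and terms. Variables have no
transitions and do not satisfy $\downarrow$.

A position in a term is \emph{static} if only parallel compositions, restrictions and relabellings
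lie above it. A \emph{static context} has one hole, in a static position. I split transitions into
two kinds of \emph{steps}. A \emph{commit} $C[\sum_i H_i]\leadsto C[H_j]$, with $C$ static,
resolves a choice. A \emph{real step} is a transition derived without the rule for choice.
A \emph{run} is a finite or infinite sequence of steps. Its \emph{trace} lists its visible labels.
It is \emph{silent} if its trace is $\epsilon$, \emph{live} if it has infinitely many real steps,
and \emph{divergent} if it is live and has a finite trace.

\begin{lemma}\label{lem:runs}
(a) Every transition consists of finitely many commits followed by a real step.\\
(b) If $G\leadsto^* G_1\goto\alpha G_1'$, then $G\goto\alpha G'\leadsto^* G_1'$ for some $G'$.
\end{lemma}
\begin{proof}
(a) follows by induction on derivations. For (b), consider one commit
$C[\sum_i G_i]\leadsto C[G_j]$. If the transition involves $G_j$, it is also a transition of
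$C[\sum_i G_i]$, with the same target. Otherwise it can be taken before the commit. Now iterate.
\end{proof}

So runs and paths of $G$ display the same sequences of labels. Thus $\Inf(G)$ consists of the
infinite traces of runs, and in CCS $\Div(G)$ consists of the traces of divergent runs.

A step or transition of $H\rho$ is \emph{own} if it is an instance of one of $H$. Let $\pi$ be a
run of $H\rho$. Static positions stay static along $\pi$, and there are only countably many. When
an occurrence of $\rho(Y)$ that was substituted for $Y$ is or gets in a static position $p$, I call
$p$ a \emph{copy} of $Y$. What happens at $p$ from then on is a run $\pi_p$ of $\rho(Y)$, the
\emph{projection} on $p$. A synchronisation with a partner outside $p$ counts as a visible step of
$\pi_p$. The copy is \emph{idle} if $\pi_p$ is empty. The commits and $\tau$-steps of $\pi_p$ are
\emph{internal} to $p$. The steps of $\pi$ that are internal to no copy form its \emph{frame}.
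By Lemma~\ref{lem:runs},
\begin{equation}\label{eq:call}
E\rhd_\rho X \quad\text{iff}\quad
E\rho \text{ has a finite silent run with a real step and an idle copy of } X.
\end{equation}

The remainder of this section concerns CCS only.

\begin{definition}
A process $G$ \emph{matches} a run $\pi$ (of any process) if
\begin{itemize}
\item $G$ has a divergent run whose trace is a prefix of the trace of $\pi$, or
\item $G$ has a run with the same trace as $\pi$, which has a real step if $\pi$ has one, and is
 live if $\pi$ is.
\end{itemize}
\end{definition}

If $G$ matches all runs of $G'$, then it matches every run that $G'$ matches. This is the case when
$G\sqsubseteq^\tau_\must G'$. For divergent runs and runs with an infinite trace, use $\Div_\bot$
and $\Inf_\bot$. For other runs, note that $\langle\sigma,\emptyset\rangle\in\Fail_\bot(G)$ iff
$\sigma$ is a trace of $G$ or has a prefix in $\Div(G)$, and that $G$ has a $\tau$-transition if
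$G'$ has one.

\begin{lemma}\label{lem:replace}
Let $\pi$ be a run of $H\rho$ such that $\rho'(Y)$ matches $\pi_p$ for each $Y$ and each copy $p$
of $Y$. Then $H\rho'$ matches $\pi$. Moreover, either the first clause of matching applies, or the
matching run can be chosen with the same copies as $\pi$, and with idle copies remaining idle.
\end{lemma}
\begin{proof}
For each copy $p$ choose a matching run $\pi'_p$, taking the empty run if $p$ is idle. Replay the
frame of $\pi$ in $H\rho'$. Just before a visible step of $p$ is due, perform the internal steps
that precede the corresponding step of $\pi'_p$. This gets stuck only if a step is due from a copy
whose $\pi'_p$ has no visible steps left. Then $\pi'_p$ is divergent, and continuing it gives the
first clause.

Otherwise the whole frame is replayed. Insert the steps of each $\pi'_p$ that follow its last
visible step, dovetailing over the countably many copies. The resulting run $\pi'$ has the trace
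of $\pi$. A real step of $\pi$ lies in the frame or is internal to a copy, so $\pi'$ has a real step
if $\pi$ has one. If $\pi$ is live, then its frame has infinitely many real steps, or some
projection is live, or infinitely many projections have a real step. Each case carries over to
$\pi'$ and makes it live, as a real step involves at most two copies.
\end{proof}

\section{Comparing recursive specifications}\label{sec:spec}

The core of Theorem~\ref{thm:main} is the following result, which needs at most one fresh name.

\begin{theorem}\label{thm:spec}
Let $S$ and $T$ define the same set $V$ of variables and have no other free variables. Let each
pair $S_Y,T_Y$ satisfy \Sub x and, in the case of CCS, also \Del. Unless the calculus is CCS$_\bot$
and $x\neq\reward$, assume that some name $\tick$ is fresh for $S$ and $T$. Then
$\rec YS\sqsubseteq^\tau_x\rec YT$ for all $Y\in V$.
\end{theorem}

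I fix its hypotheses until the end of Section~\ref{sec:ccs}. Let $P_Y=\rec YS$ and $Q_Y=\rec YT$,
and regard $P$ and $Q$ as substitutions. Let $E_Y$ and $F_Y$ be the terms of $S_Y$ and $T_Y$, each
with a unary sum on top. Then $E_Y,F_Y$ satisfy the same conditions as $S_Y,T_Y$, and as terms
\[ P_Y=E_YP \qquad\text{and}\qquad Q_Y=F_YQ. \]
Below, $H$ and $K$ range over terms with variables in $V$. If $\tick$ is assumed, it is fresh for
them too. The aim is to show $HP\sqsubseteq^\tau_x HQ$ for all $H$.

An \emph{$E$-expansion} of $H$ replaces one occurrence of a variable $Y$ by $E_Y$. It does not
change $HP$. Likewise an \emph{$F$-expansion} does not change $HQ$. If $HQ\goto\alpha G$, then
finitely many $F$-expansions turn $H$ into a term $K$ with $K\goto\alpha H'$ and $G=H'Q$: expand
every variable that the finite derivation enters. The same holds for $E$ and $P$.

\begin{lemma}\label{lem:finite}
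If $HQ\dto\sigma G$, then $G=H'Q$ for some $H'$ such that each $x$-observation of $H'P$, prefixed
by $\sigma$, is an $x$-observation of $HP$. If $HQ$ has a $\tau$-transition, then $HP$ is unstable.
\end{lemma}
\begin{proof}
Let $HQ\goto\alpha G$, and take $K$ and $H'$ as above. Each expansion takes place below finitely
many operators, and $P_Y=E_YP\sqsubseteq^\tau_x F_YP$. By precongruence,
$HP\sqsubseteq^\tau_x KP\goto\alpha H'P$. This gives the second claim, and the first for one
transition. Proceed by induction on the length of the path.
\end{proof}

Since \Sub x implies the corresponding condition for coarser preorders, the lemma also holds for
those. The next lemma deals with infinite traces by making every call visible.

\begin{lemma}\label{lem:tick}
Assume $\tick$, and let $\nu\in\Inf(HQ)$. If $x=\reward$, then $\nu\in\Inf(HP)$. In CCS,
$\nu\in\Inf_\bot(HP)$ for any $x$.
\end{lemma}
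\begin{proof}
Let $J$ stand for $\Inf$ in the first claim and for $\Inf_\bot$ in the second. Define processes
$R_Y$ by $R_Y=\tick.F_YR$. Take a run of $HQ$ with trace $\nu$. Each state in it has the form $KQ$,
and each step is either own or the top commit of some $Q_Y=F_YQ$ in a static position. With $R$ in
place of $Q$, the latter step can be mimicked by $\tick$ followed by that commit. So $HR$ has an
infinite trace $\mu_0$ that yields $\nu$ on erasing all occurrences of $\tick$.

Starting from $H_0=H$, I construct terms $H_i$ with $\mu_i\in J(H_iR)$, where $\mu_i$ is $\mu_0$
without its first $i$ actions. Given $H_i$, take a live run of $H_iR$ whose trace is $\mu_i$ or, if
$J=\Inf_\bot$, possibly a finite prefix of it. A copy can only begin with $\tick$. By freshness
this action is not restricted, relabelled or synchronised. So all steps before the first visible
one are own, and are available to $H_iP$ as well.

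Case 1: There is no visible step. Then $J=\Inf_\bot$ and $H_iP{\Uparrow}$. Stop.

Case 2: The first visible step is own, with target $KR$. Its label is not $\tick$. Put $H_{i+1}=K$.

Case 3: The first visible step is a $\tick$ from $C[Y]R$ to $C[F_Y]R$. Put $H_{i+1}=C[E_Y]$.
Then $\mu_{i+1}\in J(C[F_Y]R)\subseteq J(H_{i+1}R)$, by precongruence and the hypothesis on
$E_Y,F_Y$ for the substitution $R$. Moreover $H_{i+1}P=C[Y]P$.

In Cases 2 and 3, $H_iP$ has a run to $H_{i+1}P$ whose trace is the first action of $\mu_i$, or
$\epsilon$ if that action is $\tick$. Concatenating these runs shows that $\nu\in\Inf(HP)$ or, if
Case 1 occurs, that a prefix of $\nu$ is in $\Div(HP)$.
\end{proof}

It now suffices to treat must testing.

\begin{proposition}\label{pr:upgrade}
If $HP\sqsubseteq^\tau_\must HQ$ for all $H$, then $HP\sqsubseteq^\tau_x HQ$ for all $H$.
\end{proposition}
\begin{proof}
Let $x\neq\must$, so that Lemma~\ref{lem:finite} applies to $\fp$-observations. Below, $H'$ is the
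term it provides. The condition on stability is given.

Let $HQ\dto\sigma H'Q{\Uparrow}$. Then $H'P{\Uparrow}$, so $\sigma\in\Div(HP)$.

Let $HQ\dto\sigma H'Q$, with $H'Q$ stable and refusing $B$. Then $\langle\epsilon,B\rangle$ is in
$\Fail_\bot(H'P)$, which agrees with $\Fail_d(H'P)$ on the trace $\epsilon$. So
$\langle\sigma,B\rangle\in\Fail_d(HP)$.

Let $\nu\in\Inf(HQ)$. If $x=\reward$, use Lemma~\ref{lem:tick}. If $x=\fp$, consider any splitting
$\nu=\sigma\mu$. Then $HQ\dto\sigma H'Q$ with $\mu\in\Inf(H'Q)\subseteq\Inf_\bot(H'P)$. Hence
$\nu\in\Inf_d(HP)$, or some prefix of $\nu$ extending $\sigma$ is in $\Div(HP)$. As $\sigma$ was
arbitrary, $\nu\in\Inf_d(HP)$.

All other observations of $HQ$ are determined by $\Div(HQ)$.
\end{proof}

\section{Must testing on CCS$_\bot$}

\begin{proposition}\label{pr:bot}
In CCS$_\bot$, $HP\sqsubseteq^\tau_\must HQ$ for all $H$.
\end{proposition}
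\begin{proof}
I first claim that if $HP{\downarrow}$, there is a term $K$ with
\[ K{\downarrow},\qquad KP=HP \qquad\text{and}\qquad KQ\sqsubseteq^\tau_\must HQ. \]
Use induction on the derivation of $HP{\downarrow}$. If $H$ is a variable $Y$, first replace it by
$E_Y$; this is allowed since $E_YP=P_Y$ and $E_YQ\sqsubseteq^\tau_\must F_YQ=Q_Y$. If $H$ is a
prefix, take $K=H$. Otherwise apply the induction hypothesis to all arguments and use
precongruence. This proves the claim.

For such a $K$ one has $KQ{\downarrow}$, and all transitions of $KP$ and $KQ$ are own. So if $HP$
is stable, then so is $KQ$, and hence $HQ$.

Now let $o$ be a must-observation of $HQ$. Put $H_0=H$ and $o_0=o$, and suppose $o_i$ is a
must-observation of $H_iQ$. If $H_iP{\downarrow}$ fails, then $H_iP$ has every must-observation;
stop. Otherwise take $K$ for $H_i$ from the claim, so that $o_i$ is an observation of $KQ$. If
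$o_i=\langle\epsilon,B\rangle$ and $KQ$ is stable and refuses $B$, the same holds for $KP=H_iP$;
stop. In all other cases, as $KQ{\downarrow}$, there is a transition $KQ\goto\alpha H_{i+1}Q$ and a
must-observation $o_{i+1}$ of $H_{i+1}Q$ such that $o_i$ is $o_{i+1}$ prefixed by $\alpha$ (by
nothing if $\alpha=\tau$). The transition is own, so $H_iP\goto\alpha H_{i+1}P$.

If this construction stops, $o$ is an observation of $HP$. If not, it yields an infinite path of
$HP$ whose trace is the trace of $o$ or a finite prefix of it. Again $o$ is a must-observation of
$HP$.
\end{proof}

\section{Must testing on CCS}\label{sec:ccs}

In CCS, unfolding a recursion forever is not a divergence, so the previous proof breaks down. This
section uses both $\tick$ and \Del. By Lemmas~\ref{lem:finite} and~\ref{lem:tick},
\begin{equation}\label{eq:nondiv}
P_Y \text{ matches every run of } Q_Y \text{ that is not divergent.}
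\end{equation}
Here Lemma~\ref{lem:finite} is applied to $\langle\epsilon,\emptyset\rangle$, which is a
must-observation of every process. Let $E^1_Z=E_Z$, and let $E^{n+1}_Z$ be $E_Z$ with $E^n_Y$
substituted for each $Y$. Define $F^n_Z$ likewise. Then $P_Z=E^n_ZP$ and $Q_Z=F^n_ZQ$. Induction on
$n$, using Lemma~\ref{lem:replace} and \Sub\must, shows that for all closed $\rho$
\begin{equation}\label{eq:iterate}
E^n_Z\rho \text{ matches every run that } F^n_Z\rho \text{ matches.}
\end{equation}

Call a pair $(G,\sigma)$ \emph{convergent} if no prefix of $\sigma$ is in $\Div(G)$. Its
\emph{successors} are the pairs $(G',\sigma)$ with $G\goto\tau G'$, and the pairs $(G',\sigma')$
with $G\goto a G'$ and $\sigma=a\sigma'$. Convergence means that there is no infinite chain of
successors. So a convergent pair has an ordinal \emph{rank}, the least one above the ranks of all
its successors. By Lemma~\ref{lem:runs}(b), commits preserve convergence and do not raise the rank.

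\begin{lemma}\label{lem:rank}
Let $(G,\sigma)$ be convergent and let $C$ be a closed static context. Suppose that $G$ has a
finite run to $C[G']$ with trace $\sigma_1$, that $C[\sigma'.\mathbf 0]$ has a finite run with trace
$\sigma_2$ in which all of $\sigma'$ is executed, and that $\sigma_1\sigma_2$ is a prefix of
$\sigma$. Then $(G',\sigma')$ is convergent and $\rank(G',\sigma')\leq\rank(G,\sigma)$. The
inequality is strict if the first run has a real step.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_1\sigma_3$. Then $\rank(C[G'],\sigma_3)\leq\rank(G,\sigma)$, strictly if the
first run has a real step. I show by induction on $\rank(C[G'],\sigma_3)$ that $(G',\sigma')$ is
convergent and has at most this rank. A transition $G'\goto\tau G''$ gives
$C[G']\goto\tau C[G'']$. If $\sigma'=a\sigma''$ and $G'\goto aG''$, follow the second run up to and
including the execution of this $a$. That takes $C[G']$ to some $C'[G'']$ by at least one
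transition, and the rest of the run executes $\sigma''$ in $C'$. In both cases the rank drops, and
the induction hypothesis applies to the successor of $(G',\sigma')$.
\end{proof}

Call $(Z,\sigma)$ \emph{bad} if $\sigma\in\Div(Q_Z)$ and $(P_Z,\sigma)$ is convergent. Its rank is
that of $(P_Z,\sigma)$.

\begin{lemma}\label{lem:descent}
Let $(Z,\sigma)$ be bad, let $n\geq1$, and let $\pi$ be a divergent run of $F^n_ZQ$ with trace
$\sigma$.
\begin{enumerate}
\item[(a)] Some copy has a divergent projection.
\item[(b)] If $p$ is a copy of $W$ with a divergent projection with trace $\sigma'$, then
 $(W,\sigma')$ is bad, and its rank is at most that of $(Z,\sigma)$. It is smaller if $\pi$ has a
 visible step before the first step of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $F^n_ZP$ matches $\pi$, by (\ref{eq:nondiv}) and Lemma~\ref{lem:replace}. By
(\ref{eq:iterate}) so does $E^n_ZP=P_Z$. This contradicts the convergence of $(P_Z,\sigma)$.

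(b) Write $\sigma=\sigma_1\sigma_2$, where $\sigma_1$ is the trace of $\pi$ before the first step
of $p$. Let $\rho$ be like $P$, except that
\[ \rho(W)=P_W+\tick.\sigma'.\Omega. \]
Take a finite prefix of $\pi$ that contains the first step of $p$ and all visible steps of $\pi$
and $\pi_p$. In it, let $p$ behave as $\tick.\sigma'.\Omega$ instead, with $\tick$ just before the
moment of its first step. Afterwards let $\Omega$ run forever. This gives a divergent run with
trace $\sigma_1\tick\sigma_2$, for the substitution that is like $Q$ but has
$Q_W+\tick.\sigma'.\Omega$ at $W$. All projections except that on $p$ are finite, so by
(\ref{eq:nondiv}) all are matched by $\rho$. By Lemma~\ref{lem:replace} and (\ref{eq:iterate}),
$E^n_Z\rho$ has a divergent run $\pi'$ whose trace is a prefix of $\sigma_1\tick\sigma_2$.

As $\tick$ is fresh, at most one copy $q$ performs $\tick$ in $\pi'$. Apart from commits of the
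added sum, all other copies perform runs of $P$. Suppose there is no such $q$, or $q$ does not
complete $\sigma'$. In the latter case $q$ performs, after $\tick$, only a proper prefix of
$\sigma'$. This is a trace of $Q_W$, so it is matched by $P_W$. Delete $\tick$, if present, from
$\pi'$ and from $\rho(W)$. Then Lemma~\ref{lem:replace} gives $E^n_ZP=P_Z$ a divergence at a prefix
of $\sigma$, a contradiction.

So $q$ exists and completes $\sigma'$. The part of $\pi'$ before $\tick$ yields a run of $P_Z$ with
trace $\sigma_1$ to some $C[P_W]$, with the hole at $q$. The part after $\tick$ yields a finite run
of $C[\sigma'.\mathbf 0]$ that executes $\sigma'$ and whose trace is a prefix of $\sigma_2$. Now
apply Lemma~\ref{lem:rank}.
\end{proof}

\begin{lemma}\label{lem:nobad}
There are no bad pairs.
\end{lemma}
\begin{proof}
Suppose there are, and let $r$ be the least rank of one. Let $(Z,\sigma)$ be bad of rank $r$, with
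divergent run $\pi$. If $\sigma\neq\epsilon$, choose $n$ larger than the number of steps of $\pi$
up to its first visible step, and view $\pi$ as a run of $F^n_ZQ$. Every variable of $F^n_Z$ lies
below $n$ sums, so no copy has appeared by then. Lemma~\ref{lem:descent} yields a bad pair of rank
less than $r$. Hence all bad pairs of rank $r$ have the trace $\epsilon$.

Among these pairs $(Z,\epsilon)$ and the silent live runs $\pi$ of $Q_Z$, choose one with the
fewest commits before the first real step. Lemma~\ref{lem:descent} with $n=1$ gives a copy $p$, of
$W$ say, with a divergent projection. Its pair is bad of rank $r$, so it is $(W,\epsilon)$. Thus all
steps of $p$ are internal.

Case 1: All real steps of $\pi$ are internal to $p$. The top commit of $F_Z$ is not in $\pi_p$. So
$\pi_p$ has fewer commits before its first real step than $\pi$, contradicting the choice of $\pi$.

Case 2: Some real step is not internal to $p$. Cut $\pi$ off after this step and the appearance of
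$p$, and delete the steps of $p$. The result is a finite silent run of $F_ZQ$ with a real step and
an idle copy of $W$. By (\ref{eq:nondiv}), Lemma~\ref{lem:replace} and (\ref{eq:call}), either
$F_ZP{\Uparrow}$ or $F_Z\rhd_PW$. The former implies $P_Z{\Uparrow}$ by (\ref{eq:iterate}), which is
excluded. As $Q_W$ has a $\tau$-transition, so has $P_W$, by Lemma~\ref{lem:finite}. Hence \Del\
yields $E_Z\rhd_PW$. So $P_Z$ has a finite silent run with a real step to some $C[P_W]$, with $C$
static. Lemma~\ref{lem:rank} gives $\rank(P_W,\epsilon)<r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fail}
If $HQ$ is stable and $I=\init(HQ)$, then $\langle\epsilon,\A\setminus I\rangle\in\Fail_\bot(HP)$.
\end{lemma}
\begin{proof}
Assume that $HP$ does not diverge. Note that $\tau,\tick\notin I$. Call $K$ \emph{good} if
$HP\Longrightarrow KP$ and $\init(KQ)\subseteq I$. Then $H$ is good. Choose a good $K$ for which
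$\rank(KP,\epsilon)$ is least. It suffices to show that $\init(KP)\subseteq I$.

Suppose not. Then finitely many $E$-expansions turn $K$ into a term with a transition labelled
outside $I$, and that term is not good. So there is a good $K_1$ with an $E$-expansion $K_2$ that is
not good, where $K_1P=K_2P=KP$. Let $K_3$ be the $F$-expansion of $K_1$ at the same occurrence, and
put
\[ \theta(Y)=\sum_{\alpha\in\init(Q_Y)}\alpha.\tick.\mathbf 0. \]
The initial actions of an instance of a term depend only on those of the substituted processes. So
$\init(K'\theta)=\init(K'Q)$ for every term $K'$. In particular
$\init(K_3\theta)=\init(K_1Q)\subseteq I$, whereas $\init(K_2\theta)\not\subseteq I$. By \Sub\must\
and precongruence $K_2\theta\sqsubseteq_\must K_3\theta$, and therefore
$\langle\epsilon,\A\setminus I\rangle\in\Fail_\bot(K_2\theta)$.

Case 1: $K_2\theta{\Uparrow}$. In a silent run no $\tick$ occurs, so each copy of a variable $Y$
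makes at most one real step, with a label in $\init(Q_Y)$. By (\ref{eq:nondiv}), $P_Y$ matches this.
Lemma~\ref{lem:replace} gives $K_2P{\Uparrow}$, and so $HP{\Uparrow}$, a contradiction.

Case 2: $K_2\theta\Longrightarrow G$ with $\init(G)\subseteq I$. A copy that took part in one of
these transitions would be left as $\tick.\mathbf 0$ in a static position, giving
$\tick\in\init(G)$. So all the transitions are own: $K_2\Longrightarrow K'$ and $G=K'\theta$. There
is at least one, because $\init(K_2\theta)\not\subseteq I$. Thus $K'$ is good and
$\rank(K'P,\epsilon)<\rank(KP,\epsilon)$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:ccs}
In CCS, $HP\sqsubseteq^\tau_\must HQ$ for all $H$.
\end{proposition}
\begin{proof}
By (\ref{eq:nondiv}) and Lemma~\ref{lem:nobad}, $P_Y$ matches all runs of $Q_Y$. By
Lemma~\ref{lem:replace}, $HP$ matches all runs of $HQ$. This gives the inclusions for $\Div_\bot$
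and $\Inf_\bot$. Lemmas~\ref{lem:finite} and~\ref{lem:fail} give
$\Fail(HQ)\subseteq\Fail_\bot(HP)$, and the other elements of $\Fail_\bot(HQ)$ are determined by
$\Div_\bot(HQ)$. The condition on stability is part of Lemma~\ref{lem:finite}.
\end{proof}

Theorem~\ref{thm:spec} follows from Propositions~\ref{pr:upgrade}--\ref{pr:ccs} by taking $H=Y$.

\section{From specifications to contexts}\label{sec:proof}

The next result allows different holes to be filled differently.

\begin{proposition}\label{pr:contexts}
Let $C$ be a context with holes indexed by $i$, such that $C[\vec E]$ and $C[\vec F]$ are closed.
Let each pair $E_i,F_i$ satisfy \Sub x and, in the case of CCS, also \Del. Unless the calculus is
CCS$_\bot$ and $x\neq\reward$, assume that each pair is closed or has infinitely many common fresh
names. Then $C[\vec E]\sqsubseteq^\tau_x C[\vec F]$.
\end{proposition}
\begin{proof}
If Theorem~\ref{thm:spec} requires it, add a new name $\tick$ to $\Ch$. The conditions on each pair
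remain true. For a closed pair this is immediate from Theorem~\ref{thm:closed}, and \Del\ is
vacuous. For another pair, take a bijection $\Ch\to\Ch\cup\{\tick\}$ that moves only names fresh
for $E_i$ and $F_i$. It is an isomorphism between the two calculi that leaves $E_i$ and $F_i$
unchanged.

Rename the variables bound in $C$ apart. At each hole this renames the free variables of $E_i$ and
$F_i$ injectively, which preserves the conditions. Replace each hole by a new variable, with its
filling as defining equation. Replace each recursion $\rec X{S'}$ of $C$ by $X$ and move the
equations of $S'$ to the top level. Finally add an equation for the whole expression, with a new
variable $Z$. This yields specifications $S$ and $T$ in which each pair $S_Y,T_Y$ is either a pair
of identical expressions or a renaming of some $E_i,F_i$. The terms of $\rec ZS$ and $\rec ZT$
differ from those of $C[\vec E]$ and $C[\vec F]$ only by unary sums at the root and the holes. Now
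apply Theorem~\ref{thm:spec}. Its conclusion, for processes not using $\tick$, also holds over
$\Ch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
``$\Leftarrow$'': This is a special case of Proposition~\ref{pr:contexts}.

``$\Rightarrow$'': Suppose $E\sqsubseteq^c_x F$, and let $\rho$ be a closed substitution. Let
$C_\rho=\rec ZS$, where $Z$ is new and $S$ consists of $Z=[\,\cdot\,]$ and of $Y=\rho(Y)$ for each
$Y$ free in $E$ or $F$. Up to unary sums, $C_\rho[E]$ is $E\rho$ and $C_\rho[F]$ is $F\rho$. So
$E\rho\sqsubseteq_x F\rho$. Suppose $E\rho$ is stable and $F\rho$ is not. Then neither diverges, so
$F\rho$ reaches a stable state by one or more $\tau$-transitions. For any name $a$, the pair
$\langle\epsilon,\{a\}\rangle$ is then an observation of $(F\rho)\backslash\{a\}+a.\mathbf 0$ but
not of $(E\rho)\backslash\{a\}+a.\mathbf 0$. This contradicts $E\sqsubseteq^c_x F$. Hence \Sub x
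holds.

Now consider CCS, and suppose \Del\ fails for $\rho$ and $X$. So $\tau\in\init(\rho(X))$ and
$F\rhd_\rho X$, but neither $E\rhd_\rho X$ nor $E\rho{\Uparrow}$. In $C_\rho$, change the equation
for $X$ into
\[ X=\rho(X)+Z\backslash\Ch. \]
Up to unary sums, filling this context with $E$ gives the term $N_E=E\rho_E$, where $\rho_E$ is like
$\rho$ except that $\rho_E(X)=\rho(X)+N_E\backslash\Ch$. Define $N_F$ likewise. By (\ref{eq:call}),
$N_F$ has a finite silent run with a real step to a term with $N_F$ in a static position. Repeating
it shows that $N_F{\Uparrow}$. It remains to show that $N_E$ does not diverge, for then
$N_E\not\sqsubseteq_x N_F$.

Suppose it does. Among the silent live runs of $N_E=E\rho_E$ choose $\pi$ with the fewest commits
before the first real step. Call a copy of $X$ \emph{recursive} if it commits to
$N_E\backslash\Ch$. The projection on a recursive copy is silent. If it is not live, $\rho(X)$
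matches it, because $\rho(X)$ has a $\tau$-transition. The projections on all other copies are
matched by $\rho$ trivially. Since $E\rho$ does not diverge, Lemma~\ref{lem:replace} implies that
some recursive copy $p$ has a live projection.

Suppose some real step of $\pi$ is not internal to $p$. Cut $\pi$ off after this step and the
appearance of $p$, and delete the steps of $p$. All projections are now finite, and hence matched
by $\rho$. Lemma~\ref{lem:replace} and (\ref{eq:call}) give $E\rho{\Uparrow}$ or $E\rhd_\rho X$, and
both are excluded. So all real steps are internal to $p$. But then $\pi_p$, without its first
commit, gives a silent live run of $N_E$ with fewer commits before its first real step than $\pi$.
This is a contradiction.
\end{proof}

\section{Congruence properties}

Following \cite{vG17}, a preorder on open expressions is a \emph{full} precongruence if it is
preserved by all operators and by recursion: if $S_Y\sqsubseteq T_Y$ for all $Y$, then
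$\rec XS\sqsubseteq\rec XT$. A preorder on processes is a \emph{lean} precongruence if
$H\rho\sqsubseteq H\rho'$ for every expression $H$ whenever $\rho(Y)\sqsubseteq\rho'(Y)$ for all $Y$.

\begin{corollary}\label{cor:full}
On CCS$_\bot$, the preorders $\sqsubseteq^\tau_\must$ and $\sqsubseteq^\tau_\fp$, extended to open
expressions by comparing closed instances, are full precongruences. So is
$\sqsubseteq^\tau_\reward$ when the instances may be taken over any extension of $\Ch$.
\end{corollary}
\begin{proof}
Only recursion needs attention. Instantiate the free variables of $\rec XS$ and $\rec XT$. For
$\reward$, add one name beyond those available to this instance. Then apply
Theorem~\ref{thm:spec}.
\end{proof}

This answers Question~1 of \cite{vG19}, with the sharpening proposed there for reward testing. For
closed specifications Theorem~\ref{thm:spec} shows that a single unused name is enough. By
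Example~\ref{ex:RL} that is optimal.

\begin{corollary}
On both CCS and CCS$_\bot$, each $\sqsubseteq^\tau_x$ is a lean precongruence.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{pr:contexts}, with the free variables of $H$ as holes.
\end{proof}

This proves the conjecture of \cite[Section 13]{vG19} for the rooted preorders. The unrooted ones
are not lean precongruences in this sense, since they are not preserved by choice
\cite[Example 5]{vG19}.

\begin{corollary}
On CCS expressions over $\Ch$, the conjunction of \Sub x and \Del, evaluated after adding infinitely
many names, is a full precongruence. Over the enlarged set of names, every full precongruence that
implies $\sqsubseteq_x$ on processes relates two such expressions only if they satisfy both
conditions.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} the conjunction equals $\sqsubseteq^c_x$ over the enlarged set of names.
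An operator or recursion inside a context is a context with several holes, so
Proposition~\ref{pr:contexts} gives the first claim. A full precongruence is preserved by all
contexts, which gives the second.
\end{proof}

\section{Related work}

The preorders and Theorem~\ref{thm:closed} are due to van Glabbeek \cite{vG19}. The semantic models
behind $\sqsubseteq_\reward$ and $\sqsubseteq_\fp$ go back to Kaivola \& Valmari \cite{KV92} and
Puhakka \cite{Pu01}. The present paper uses Theorem~\ref{thm:closed} and does not reprove it.

De Nicola \& Hennessy \cite{DH84} showed that rooted must testing is preserved by recursion on
CCS$_\bot$ with finite choice. For CSP, Roscoe obtained congruence for recursion in the
counterparts of $\sqsubseteq_\must$ with infinite choice \cite{Ros97} and of $\sqsubseteq_\fp$
\cite{Ros05}. On that basis \cite{vG19} expected the first part of Corollary~\ref{cor:full}. My
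proof of that part follows the same two stages as the fixed point construction of \cite{Ros05}:
first treat divergence as catastrophic, then recover what lies beyond it by finite unfolding. These
results cover neither $\sqsubseteq_\reward$ nor the treatment of unguarded recursion in Milner's CCS.

Levy \cite{Levy08} gave a denotational model of infinite trace equivalence for sequential
nondeterministic languages, in which calls of free variables are recorded explicitly. His adequacy
proof inserts visible actions and hides them afterwards. Lemma~\ref{lem:tick} borrows this device.
Unfolding equations until a behaviour is either reproduced or turns into a divergence, as in
Proposition~\ref{pr:bot}, is also the method of Durier, Hirschkoff \& Sangiorgi \cite{DHS19}.

Observing which variables of an open expression become unguarded after internal moves is standard
for bisimulation on finite-state terms \cite{Mil89,LDH05}. Delayed calls adapt this idea to testing.
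With parallel composition they depend on the substitution, and they matter only for variables
instantiated with unstable processes. The congruence results for recursion in \cite{vG17,vG25}
concern strong equivalences and preorders, which do not abstract from $\tau$.

\section{Conclusion}

I extended the characterisation of reward testing from closed processes to open expressions in
arbitrary contexts, and did the same for finite-penalty reward testing and must testing. Given fresh
names, closed instances determine these preorders on CCS$_\bot$, while on CCS one must also compare
delayed calls. The fresh name in Theorem~\ref{thm:spec} is necessary for reward testing in both
calculi, and unnecessary for the other two preorders on CCS$_\bot$. I have not determined whether it
can be avoided for those two preorders on CCS.

\begin{thebibliography}{99}
\bibitem{DH84} R. De Nicola \& M. Hennessy (1984): \emph{Testing equivalences for processes}.
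 Theoretical Computer Science 34, pp. 83--133.
\bibitem{DHS19} A. Durier, D. Hirschkoff \& D. Sangiorgi (2019): \emph{Divergence and unique
 solution of equations}. Logical Methods in Computer Science 15(3):12.
\bibitem{vG17} R.J. van Glabbeek (2017): \emph{Lean and Full Congruence Formats for Recursion}.
 In: LICS 2017. arXiv:1704.03160.
\bibitem{vG19} R.J. van Glabbeek (2019): \emph{Reward Testing Equivalences for Processes}.
 arXiv:1907.13348.
\bibitem{vG25} R.J. van Glabbeek (2025): \emph{Unique Solutions of Guarded Recursive Equations}.
 In: EXPRESS/SOS 2025. arXiv:2510.24206.
\bibitem{KV92} R. Kaivola \& A. Valmari (1992): \emph{The Weakest Compositional Semantic
 Equivalence Preserving Nexttime-less Linear Temporal Logic}. In: CONCUR'92, LNCS 630,
 pp. 207--221.
\bibitem{Levy08} P.B. Levy (2008): \emph{Infinite trace equivalence}. Annals of Pure and Applied
 Logic 151(2--3), pp. 170--198.
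\bibitem{LDH05} M. Lohrey, P.R. D'Argenio \& H. Hermanns (2005): \emph{Axiomatising divergence}.
 Information and Computation 203(2), pp. 115--144.
\bibitem{Mil89} R. Milner (1989): \emph{A complete axiomatisation for observational congruence of
 finite-state behaviours}. Information and Computation 81(2), pp. 227--247.
\bibitem{Mil90} R. Milner (1990): \emph{Operational and algebraic semantics of concurrent
 processes}. In: Handbook of Theoretical Computer Science, Elsevier, pp. 1201--1242.
\bibitem{Pu01} A. Puhakka (2001): \emph{Weakest Congruence Results Concerning ``Any-Lock''}.
 In: TACS 2001, LNCS 2215, pp. 400--419.
\bibitem{Ros97} A.W. Roscoe (1997): \emph{The Theory and Practice of Concurrency}. Prentice-Hall.
\bibitem{Ros05} A.W. Roscoe (2005): \emph{Seeing Beyond Divergence}. In: Communicating Sequential
 Processes: The First 25 Years, LNCS 3525, pp. 15--35.
\end{thebibliography}
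\end{document}
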